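\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Trees of rational curves and uniruled divisors]{Trees of rational curves and uniruled divisors on varieties of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charles, Mongardi and Pacienza proved that, apart from finitely many polarization types in each dimension, a multiple of the polarization of a variety of $K3^{[n]}$-type is represented by a divisor ruled by rational curves of primitive class. We give a short proof. It consists in writing down one tree of rational curves in the Hilbert scheme of an elliptic $K3$ surface and computing its normal bundle.
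\end{abstract}

\maketitle

\section{Introduction}

The theorem of Bogomolov and Mumford produces a sum of rational curves in every ample linear system on a $K3$ surface. In the proof of Mori and Mukai \cite{MM83}, one finds rational curves meeting transversally on a special surface, and deforms their union. The purpose of this paper is to show that the same plan works in higher dimension, provided that transversality is measured with the symplectic form.

Let $X$ be a variety of $K3^{[n]}$-type, that is, a projective irreducible holomorphic symplectic manifold deformation equivalent to the Hilbert scheme $S^{[n]}$ of a $K3$ surface $S$. The Beauville--Bogomolov form $q$ identifies $H_2(X,\Q)$ with $H^2(X,\Q)$. As in \cite{CMP19}, a polarization is a primitive ample line bundle $H$. We write $\alpha_H$ for the primitive class in $H_2(X,\Z)$ which is a positive multiple of $c_1(H)$.

\begin{definition}\label{def:ruling}
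A genus $0$ stable map to $X$ is \emph{ruling} if it belongs to an algebraic family of stable maps, over an irreducible base, whose images cover a locus of codimension one. An effective divisor is \emph{ruled in class $\alpha$} if each of its points lies on the image of a genus $0$ stable map of class $\alpha$.
\end{definition}

The result we prove is due to Charles, Mongardi and Pacienza.

\begin{thm}[{\cite[Theorem 1.2]{CMP19}}]\label{thm:main}
Fix $n\geq1$, and let $\mathfrak M$ be the union over all degrees of the moduli spaces of polarized varieties of $K3^{[n]}$-type. For every $(X,H)$ outside finitely many connected components of $\mathfrak M$:
\begin{enumerate}
\item there is a ruling genus $0$ stable map to $X$ whose class is proportional to the dual of $H$;
\item for some $m>0$, the linear system $|mH|$ has a member all of whose components are uniruled.
\end{enumerate}
\end{thm}

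We also obtain the precise form of the theorem, in which the curve class is primitive and the components are explicit. Let $r\in H_2(S^{[n]},\Z)$ be the class of a general one-dimensional fibre of the Hilbert--Chow morphism. We say that $(X,H)$ has \emph{type $(p,\mu)$} if a parallel transport operator takes $\alpha_H$ to a class $\gamma-\mu r$ with $\gamma\in H_2(S,\Z)$ and $\gamma^2=2p-2$. The choice of $S$ is immaterial, and a pair may have several types.

\begin{thm}[{cf.\ \cite[Theorem 4.5]{CMP19}}]\label{thm:precise}
Suppose that $(X,H)$ has type $(p,\mu)$ with
\[
0\leq\mu\leq 2\min(p,n-1).
\]
Then \textup{(1)} and \textup{(2)} hold, with a stable map of class $\alpha_H$ and a divisor ruled in class $\alpha_H$.
\end{thm}

\begin{rmk}
In the notation of \cite{CMP19} we have $\mu=2g-\epsilon$, and the hypothesis is $g\leq p$ together with the bound $g\leq n-1$ that is built into the construction there. The definition of a ruling curve in \cite{CMP19} also forbids contracted components. Theorem \ref{thm:main} holds with this definition too; see Remark \ref{rmk:ghost}.
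\end{rmk}

We know of two earlier proofs. In \cite{CMP19} the rational curves come from pencils of degree $g+1$ on nodal curves of geometric genus $g$ in a general $K3$ surface. That argument uses Chen's existence theorem for nodal rational curves \cite{Che02}, the regularity of Severi varieties, an induction on $g$ to see that the pencils fill a divisor, and Mumford's theorem on $0$-cycles to bound the dimension of the family. Oberdieck, Shen and Yin \cite[Theorem 0.1]{OSY19} use instead Oberdieck's evaluation of Gromov--Witten invariants of $S^{[n]}$ \cite{Obe18} and the positivity of the coefficients of a quasi-Jacobi form. They also show that exceptions do occur for the primitive class. Later, Mongardi and Pacienza \cite{MP23} removed the exceptions by allowing non-primitive classes; their argument takes the result of \cite{CMP19} as its input.

Our proof has two steps. In Section \ref{s:def} we consider a tree $C$ of rational curves, each of which sweeps out a hypersurface, such that the two tangent lines at every node pair nontrivially under the symplectic form. A local computation shows that its normal bundle is an extension of $\omega_C$ by a trivial bundle. The deformation space of the tree is therefore cut out by a single equation, which has to define the Hodge locus of its class. In Section \ref{s:ex} we assemble such a tree from a section, a nodal fibre and pencils of degree two on smooth fibres of an elliptic $K3$ surface. One surface serves for all $n$ and all degrees. Severi varieties, $0$-cycles and Gromov--Witten invariants play no role, and the Bogomolov--Mumford theorem is recovered as the case $n=1$. Like both earlier proofs, we need Markman's results to identify the components of $\mathfrak M$. They are stated in Section \ref{s:pol}, and say nothing about curves. Section \ref{s:osy}, which is not needed for the proof, checks that our numerical range is the optimal one.

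Several ideas are borrowed. The reduction in Section \ref{s:pol}, the use of pencils, and the exceptional curve attached when $\mu$ is odd come from \cite{CMP19}. Counting dimensions over the whole Kuranishi space is a standard device \cite{Ran95,BHT11,CMP19}. A section with chains of nodal fibres attached appears in the work of Bryan and Leung \cite{BL00}, and Oberdieck \cite{Obe18} studies the stable maps in our curve classes, on the same Hilbert scheme, in order to count them. For $n=1$, Lemma \ref{lem:normal} is the rigidity lemma of \cite[\S4]{BHT11}, and for irreducible curves it is well known, see \cite[\S4]{AV15}. What we add is the lemma for trees in any dimension, and a tree to which it applies.

\medskip
All varieties are complex, and $\Delta$ denotes a small disc.

\section{Polarizations on varieties of $K3^{[n]}$-type}\label{s:pol}

\subsection{Lattices and Hilbert schemes}
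We regard $H_2(X,\Z)$ as the dual lattice of $H^2(X,\Z)$ inside $H^2(X,\Q)$. The quotient $H_2(X,\Z)/H^2(X,\Z)$ is the \emph{discriminant group}. We have $c_1(H)=\dv(H)\,\alpha_H$, where $\dv(H)$ is the order of $\alpha_H$ in this group.

Let $E\subset S^{[n]}$ be the divisor of non-reduced subschemes, and write $[E]=2\delta$. By \cite{Bea83} there are orthogonal decompositions
\[
H^2(S^{[n]},\Z)=H^2(S,\Z)\oplus\Z\delta,\qquad
H_2(S^{[n]},\Z)=H_2(S,\Z)\oplus\Z r,
\]
with $q(\delta)=-(2n-2)$ and $\delta=(2n-2)r$. In particular $E\cdot(\gamma-\mu r)=2\mu$, and a pair of type $(p,\mu)$ satisfies
\begin{equation}\label{eq:square}
q(\alpha_H)=2p-2-\frac{\mu^2}{2n-2}.
\end{equation}
For $n=1$ we put $\delta=r=0$ and $\mu=0$, and omit the last term.

From now on $S\to\PP^1$ is a fixed elliptic $K3$ surface with a section $\Sigma$ and an irreducible nodal fibre $F_0$. A general Weierstrass equation $y^2=x^3+a(t)x+b(t)$ with $\deg a=8$ and $\deg b=12$ will do. The classes $s=[\Sigma]$ and $e=[F_0]$ satisfy $(s+pe)^2=2p-2$.

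\subsection{Polarized deformations}
We use three published facts about varieties of $K3^{[n]}$-type. They are classical for $n=1$, and the third rests on Verbitsky's Torelli theorem.
\begin{enumerate}
\item[(A)] An isometry of $H^2(X,\Z)$ which preserves the orientation of positive three-planes and acts as $\pm1$ on the discriminant group is a parallel transport operator \cite[Lemma 9.2]{Mar11}.
\item[(B)] Two primitive classes in $H_2(X,\Z)$ with the same square and the same image in the discriminant group are related by such an isometry (Eichler's criterion, \cite[Proposition 3.3]{GHS09}).
\item[(C)] Two polarized varieties lie in the same connected component of $\mathfrak M$ if a parallel transport operator takes one polarization to the other \cite[Corollary 7.4]{Mar11}.
\end{enumerate}

\begin{lem}\label{lem:type}
Every $(X,H)$ has a type $(p,\mu)$ with $p\geq2$ and $0\leq\mu\leq n-1$. For any type $(p,\mu)$ of $(X,H)$, some parallel transport operator takes $\alpha_H$ to $s+pe-\mu r$. Pairs with a type in common lie in the same component of $\mathfrak M$.
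\end{lem}

\begin{proof}
Transport $\alpha_H$ to a class $\gamma-\mu_0r$ on $S^{[n]}$. Let $\mu$ be any integer congruent to $\pm\mu_0$ modulo $2n-2$, and define $p$ by \eqref{eq:square}. By (A) we may apply the reflection $\delta\mapsto-\delta$, so we can assume that $\mu_0=\mu+k(2n-2)$. Then
\[
2p-2=\gamma^2-2k\mu-k^2(2n-2)
\]
is an even integer, and it is positive because $q(\alpha_H)>0$. The primitive classes $\gamma-\mu_0r$ and $s+pe-\mu r$ have the same square and the same image in the discriminant group. By (A) and (B) they are related by parallel transport. Choosing $\mu$ in $[0,n-1]$ gives the first assertion, and choosing $\mu=\mu_0$ gives the second. The third follows from the second and (C).
\end{proof}

\section{Deforming trees of rational curves}\label{s:def}

In this section $Y$ is a variety of $K3^{[n]}$-type with symplectic form $\sigma$.

\begin{definition}
A \emph{ruling line} is a map $\PP^1\to Y$ which extends to a holomorphic immersion $\PP^1\times\Delta^{2n-2}\to Y$. A \emph{transverse tree} is a map $f\colon C\to Y$ from a connected nodal curve of arithmetic genus $0$ such that
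\begin{enumerate}
\item[(i)] the restriction of $f$ to each component is a ruling line;
\item[(ii)] at each node, $\sigma$ pairs the tangent lines of the two branches nontrivially.
\end{enumerate}
\end{definition}

Immersions need not be injective, and different components may have the same image.

Let $u\colon R\to Y$ be a ruling line, and let $T_R^\perp\subset u^*T_Y$ be the $\sigma$-orthogonal of $T_R$. Each coordinate vector field $v$ on $\Delta^{2n-2}$ gives a holomorphic $1$-form $\sigma(v,\cdot)$ on $R\simeq\PP^1$, and this form must vanish. Comparing ranks, we see that $T_R^\perp$ is the tangent bundle of the immersed hypersurface along $R$:
\begin{equation}\label{eq:perp}
T_R^\perp=T_{R\times\Delta^{2n-2}}|_R,\qquad\text{so}\qquad T_R^\perp/T_R\simeq\cO_R^{\oplus(2n-2)}.
\end{equation}

A transverse tree has distinct tangent lines at each node, so it is an embedding locally on $C$. Its normal bundle $N_f$, given locally by the dual of $I/I^2$ for the ideal $I$ of the image, is locally free of rank $2n-1$.

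\begin{lem}\label{lem:normal}
For a transverse tree $f\colon C\to Y$ there is an exact sequence
\[
0\longrightarrow\cO_C^{\oplus(2n-2)}\longrightarrow N_f\longrightarrow\omega_C\longrightarrow0.
\]
Hence $h^0(N_f)=2n-2$, $h^1(N_f)=1$, and a nonzero section of $N_f$ vanishes nowhere.
\end{lem}

\begin{proof}
Away from the nodes, $\lambda(v)=\sigma(v,df(\cdot))$ defines a surjection $\lambda\colon N_f\to\omega_C$ with kernel $T_C^\perp/T_C$.

Near a node, choose coordinates $x,y,z_1,\dots,z_{2n-2}$ on $Y$ in which $C$ has equations $xy,z_1,\dots,z_{2n-2}$. Let $v_0,v_1,\dots,v_{2n-2}$ be the dual frame of $N_f$. Thus $v_j=\partial_{z_j}$ for $j\geq1$, while $v_0$ equals $x^{-1}\partial_y$ on the $x$-axis and $y^{-1}\partial_x$ on the $y$-axis. The function $c=\sigma(\partial_x,\partial_y)$ is a unit by (ii). On the two axes we have
\[
\lambda(v_0)=\Big(-c\,\frac{dx}{x},\ c\,\frac{dy}{y}\Big),
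\]
which is a generator of $\omega_C$. For $j\geq1$ the form $\lambda(v_j)$ has no poles, so $\lambda(v_j)=a_j\lambda(v_0)$ for a function $a_j$ vanishing at the node. Therefore $\lambda$ extends to a surjection on all of $C$, and its kernel $K$ has the local frame $v_j-a_jv_0$.

On the component $R$ containing the $x$-axis, this frame reads
\[
\partial_{z_j}-\frac{a_j}{x}\,\partial_y,\qquad 1\leq j\leq 2n-2.
\]
These vector fields are holomorphic and independent modulo $T_R$, also at $x=0$, so they form a frame of $T_R^\perp/T_R$. The same holds on the other branch. By \eqref{eq:perp}, $K$ is trivial on every component, and it is then trivial because $C$ is a tree. The last assertions follow from $h^1(\cO_C)=h^0(\omega_C)=0$ and $h^1(\omega_C)=1$.
\end{proof}

Let $\mathcal Y\to\Def(Y)$ be the Kuranishi family. Its base is smooth. By the local Torelli theorem \cite{Bea83}, the locus where a nonzero curve class $\beta$ stays of Hodge type is a smooth hypersurface $B\subset\Def(Y)$.

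\begin{prop}\label{prop:local}
Let $f\colon C\to Y$ be a transverse tree of class $\beta$. For every $b\in B$ near $0$, the images of the genus $0$ stable maps to $Y_b$ of class $\beta$ cover a germ of a hypersurface.
\end{prop}

\begin{proof}
Let $V$ be the germ of the vector space $H^0(N_f)$ at the origin. We use the usual obstruction theory of an unramified map from a nodal curve: the deformations of $(C,f)$ to fibres of $\mathcal Y$ are parametrized by a subspace $M\subset\Def(Y)\times V$ defined by $h^1(N_f)$ equations (see \cite[\S4]{BHT11} and \cite[\S I.2]{Kol96}). By Lemma \ref{lem:normal} there is only one equation, so $M$ has codimension at most one. The class of a curve is a Hodge class, so $M$ is contained, as a set, in the smooth hypersurface $B\times V$. Hence $M_{\rm red}=B\times V$.

Near a smooth point $x\in C$, the universal curve over $B\times V$ is a product with $\Delta$, and we get evaluation maps $\phi_b\colon V\times\Delta\to Y_b$. The differential of $\phi_0$ at the origin is $df$ on the second factor. Modulo the image of $df$, it is the evaluation $H^0(N_f)\to N_f|_x$ on the first, which is injective by Lemma \ref{lem:normal}. So $\phi_0$ is an immersion at the origin, and so is $\phi_b$ for $b$ near $0$. Its source has dimension $2n-1$.
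\end{proof}

A routine specialization argument spreads this over a whole component of $\mathfrak M$.

\begin{cor}\label{cor:global}
Suppose that a parallel transport operator takes the class $\alpha_H$ of $(X,H)\in\mathfrak M$ to the class $\beta$ of a transverse tree in $Y$. Then the conclusion of Theorem \ref{thm:precise} holds for $(X,H)$.
\end{cor}

\begin{proof}
Let $h\in H^2(Y,\Z)$ be the image of $c_1(H)$. For very general $b\in B$ we have $\Pic(Y_b)=\Z h$. Since $q(h)>0$, the manifold $Y_b$ is projective \cite[Theorem 3.11]{Huy99}, so one of $\pm h$ is ample. It is $h$, because $h\cdot\beta>0$ and $\beta$ is effective on $Y_b$ by Proposition \ref{prop:local}. By (C), $(Y_b,h)$ and $(X,H)$ lie in the same component of $\mathfrak M$.

This component is the quotient of a smooth irreducible open subset $T$ of a Hilbert scheme \cite[\S1]{GHS10}. Let $\mathcal X\to T$ be the universal family, with fibres $(X_t,H_t)$, and let $Z\subset\mathcal X$ be the union of the images of the genus $0$ stable maps of class $\alpha_{H_t}$, for $t\in T$. The set $Z$ is Zariski closed, as the space of one-pointed stable maps is proper over $T$. It contains no fibre, as a variety with trivial canonical bundle is not uniruled. All small deformations of $(Y_b,h)$ occur over $B$, so Proposition \ref{prop:local} gives $\dim Z_t=2n-1$ on a nonempty Euclidean open subset of $T$. Hence some irreducible component $\mathcal D$ of $Z$ is a divisor in $\mathcal X$ mapping onto $T$.

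Since $\mathcal X$ is smooth, $\mathcal D$ is Cartier. It restricts to a nonzero effective divisor $D_t$ on every fibre, with locally constant class. At a point where the Picard number is one, this class is $m\,c_1(H_t)$ for some $m>0$. Therefore $D_t\in|mH_t|$ for all $t$, and $D_t$ is ruled in class $\alpha_{H_t}$. Finally, each component $D'$ of $D_t$ is a component of $Z_t$, so it is dominated by an irreducible family of one-pointed stable maps of class $\alpha_{H_t}$. These maps are ruling. A general point of $D'$ lies on a rational curve in $Z_t$ and on no other component of $Z_t$, so that curve lies in $D'$. Thus $D'$ is uniruled.
\end{proof}

\section{Examples and proof of Theorem \ref{thm:main}}\label{s:ex}

\subsection{Examples}
We describe three kinds of ruling lines in $S^{[n]}$. Taking the union of subschemes with disjoint supports is a local isomorphism from an open subset of $S^{[k]}\times S^{[n-k]}$ to $S^{[n]}$. So a ruling line in $S^{[k]}$ gives one in $S^{[n]}$ if we add $n-k$ distinct fixed points which avoid the supports of all its members. It is therefore enough to work in $S$ and $S^{[2]}$.

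\smallskip
(a) \emph{Rational curves of $S$.} The section $\Sigma$ and the normalization $\nu\colon\PP^1\to F_0$ are immersed in $S$. They give ruling lines of classes $s$ and $e$.

\smallskip
(b) \emph{Exceptional lines.} The divisor $E\subset S^{[2]}$ is the $\PP^1$-bundle $\PP(T_S)$. Its fibres are ruling lines of class $r$.

\smallskip
(c) \emph{Pencils.} Let $P\subset S^{[2]}$ be a complete linear system of degree two on a smooth fibre $F$. We claim that $P$ is a ruling line of class $e-2r$ which meets $E$ transversally in four points.

Let $W\subset S^{[2]}$ be the locus of subschemes contained in a smooth fibre, and let $t$ be a local coordinate on the base of $S\to\PP^1$. Near a reduced subscheme, $W$ is the smooth hypersurface $t_1=t_2$. Near a non-reduced one, supported at $w$, choose coordinates $(z,t)$ on $S$ centred at $w$. The ideals
\[
(z^2-az-b,\ t-cz-d)
\]
give coordinates $a,b,c,d$ on $S^{[2]}$, in which $W=\{c=0\}$ and $E=\{a^2+4b=0\}$. So $W$ is a smooth hypersurface. By Abel's theorem, addition in the fibres makes $W$ a $\PP^1$-bundle over an open subset of $S$, with $P$ as a fibre. Thus $P$ is a ruling line.

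The pencil meets $E$ at the divisors $2w$, where $w$ is one of the four ramification points of the double cover $F\to P$. At such a point we may take the covering involution to be $z\mapsto-z$. Then $P$ is the $b$-axis, which is transverse to $E$. So $E\cdot P=4$, and since the members of $P$ sweep out $F$ once, $[P]=e-2r$.

\begin{prop}\label{prop:tree}
If $0\leq\mu\leq2\min(p,n-1)$, there is a transverse tree in $S^{[n]}$ of class $s+pe-\mu r$.
\end{prop}

\begin{proof}
Write $\mu=2g-\epsilon$ with $\epsilon\in\{0,1\}$, so that $\epsilon\leq g\leq\min(p,n-1)$. Choose distinct smooth fibres $F_1,\dots,F_{n-1}$. For $0\leq i\leq n-1$ let $o_i$ be the point $\Sigma\cap F_i$. Choose $x_i\in F_i\setminus\{o_i\}$ for $i\geq1$, and set $\xi=x_1+\dots+x_{n-1}$. Start from the ruling line $\Sigma+\xi$ and attach the following curves.
\begin{enumerate}
\item At $o_0+\xi$, attach a chain of $p-g$ copies of $\nu+\xi$. Consecutive copies are glued over the node of $F_0$, the first branch on one copy to the second branch on the next.
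\item For $1\leq i\leq g$, attach at $o_i+\xi$ the pencil $P_i=|o_i+x_i|+(\xi-x_i)$, where the linear system is taken on $F_i$.
\item If $\epsilon=1$, choose one point of $P_1\cap E$ and attach to $P_1$ the exceptional line through it.
\end{enumerate}
The result is a nodal tree of ruling lines, of class
\[
s+(p-g)e+g(e-2r)+\epsilon r=s+pe-\mu r .
\]

It remains to check condition (ii). At a reduced subscheme, the tangent space of $S^{[n]}$ is the $\sigma$-orthogonal sum of the tangent planes of $S$ at its points. At a node of kind (1), the two tangent lines are distinct lines in one of these planes, so they pair nontrivially. At a node of kind (2), the two tangent vectors lie in $T_{o_i}S\oplus T_{x_i}S$ and have the form $(v,0)$ and $(v',v'')$. Here $v$ spans $T_{o_i}\Sigma$, and $v'$ spans $T_{o_i}F_i$ because $F_i\to P_i$ is unramified at $o_i$. They pair nontrivially since $\Sigma$ is transverse to $F_i$. At the node of kind (3), the orthogonal of the exceptional line is the tangent space of $E$ by \eqref{eq:perp}, and $P_1$ is transverse to $E$ by (c).
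\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
By Lemma \ref{lem:type}, a parallel transport operator takes $\alpha_H$ to $s+pe-\mu r$. This is the class of a transverse tree by Proposition \ref{prop:tree}, so Corollary \ref{cor:global} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:type}, $(X,H)$ has a type with $p\geq2$ and $0\leq\mu\leq n-1$. Theorem \ref{thm:precise} applies unless
\begin{equation}\label{eq:exceptions}
4\leq 2p<\mu\leq n-1.
\end{equation}
There are finitely many such pairs $(p,\mu)$, and by the same lemma each of them accounts for at most one component of $\mathfrak M$.
\end{proof}

\begin{rmk}
From \eqref{eq:square} and \eqref{eq:exceptions} we get
\[
q(\alpha_H)\leq\mu-3-\frac{\mu^2}{2n-2}\leq\frac{n-7}{2}.
\]
So the conclusion of Theorem \ref{thm:precise} holds whenever $q(\alpha_H)>(n-7)/2$. This includes the cases $q(\alpha_H)\geq n-1$ and $n\leq7$ singled out in \cite{CMP19}.
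\end{rmk}

\begin{rmk}\label{rmk:ghost}
If $\Pic(X)=\Z H$, a genus $0$ stable map of class $\alpha_H$ has irreducible source. On a special $X$, the stable maps obtained by specialization, here as in \cite{CMP19}, may contract components. These can be removed at the cost of doubling the class, which does not affect Theorem \ref{thm:main}(1).

Indeed, replace each non-contracted component by a double cover by $\PP^1$ which is unbranched over the nodes. Every node on that component now has two preimages. Where two non-contracted components met, glue the covers at one pair of preimages. Then delete each maximal contracted subtree, and use the two preimages to link the components that met it in a chain. The new map has genus $0$, the same image, class $2\alpha_H$ and no contracted component. After a dominant \'etale base change, the construction can be carried out in the family of Definition \ref{def:ruling}, so the new map is ruling.
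\end{rmk}

\section{Comparison with the criterion of Oberdieck, Shen and Yin}\label{s:osy}

Let $n\geq2$, and let $(X,H)$ have Picard number one and type $(p,\mu)$ with $0\leq\mu\leq n-1$. By \cite[Theorem 0.1]{OSY19}, $X$ contains a divisor ruled in class $\alpha_H$ if and only if there are integers $d_i,k_i$, for $1\leq i\leq n-1$, such that
\[
4d_i\geq k_i^2,\qquad
q(\alpha_H)=2\sum d_i-2-\frac{(\sum k_i)^2}{2n-2},\qquad
\sum k_i\equiv\pm\mu \pmod{2n-2}.
\]
These conditions are preserved if we change the signs of all the $k_i$, or replace every $(d_i,k_i)$ by $(d_i+jk_i+j^2,\,k_i+2j)$ for a fixed integer $j$. So if they hold we may assume that $\sum k_i=\mu$, and then $\sum d_i=p$ by \eqref{eq:square}. For integers, $4d_i\geq k_i^2$ implies $2d_i\geq k_i$. Summing over $i$ gives $2p\geq\mu$.

The trees of Proposition \ref{prop:tree} therefore reach every component of $\mathfrak M$ whose very general member has a divisor ruled in the primitive class. This agrees with the sharpness statement of \cite[\S5.1]{CMP19}.

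\end{document}
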